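\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\alg}{\textsc{alg}}
\newcommand{\lazy}{\textsc{lazy}}
\newcommand{\KT}{\textsc{kt}}

\title{On the Stability of Interval Graph Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of intervals in which at most $k$ share a point can be properly colored with
$k$ colors, but $3k-2$ colors are needed when the intervals arrive online and colors
are final. We ask how many colors are needed when a few intervals may be recolored
after each update, and we answer this question for every fixed~$k$.

First, we show that an optimal coloring can be maintained under $n$ insertions with
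$O(\log n)$ amortized recolorings. This closes the gap between the $\Omega(\log n)$ and
$O(\sqrt n)$ bounds of Bosek et al.\ (SWAT 2020). With one additional color, $O(1)$
amortized recolorings suffice. Second, we show that deletions bring back the threshold
$3k-2$. With $3k-2$ colors, $O(1)$ recolorings per update suffice in the worst case,
while any deterministic algorithm with $3k-3$ colors needs $\Omega(n^{1/(2k-2)})$
recolorings, even amortized. For worst-case bounds the threshold is $3k-2$ already
without deletions.
\end{abstract}

\section{Introduction}

\subparagraph{Background.}
In the interval coloring problem we are given $n$ intervals on the real line, and we
must color them so that intersecting intervals get different colors. Equivalently, we
must assign jobs with fixed start and end times to machines. The smallest possible
number of colors equals the \emph{depth}~$k$ of the instance, that is, the largest number
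of intervals with a common point. The online version is also completely understood.
Kierstead and Trotter~\cite{KT} proved that $3k-2$ colors are sufficient and necessary
when each interval must be colored irrevocably on arrival.

We are interested in what lies between these two results. Suppose the algorithm may
recolor some intervals after each update, which is known as \emph{recourse}. How much
recourse is needed to get below $3k-2$ colors, and how much to get all the way down
to~$k$?

This question was studied for insertions by Bosek, Disser, Feldmann, Pawlewicz, and
Zych-Pawlewicz~\cite{BDFPZ}. They maintain a coloring with $2k$ colors using $O(\log n)$
amortized recolorings. For exactly $k$ colors they give an upper bound of
$O(k\cdot k!\cdot\sqrt n)$, a lower bound of $\Omega(\log n)$, and a lower bound of
$\Omega(k)$ when $k=O(\sqrt n)$. Thus there is an exponential gap even for constant~$k$.
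More is known for \emph{unit} intervals. Here $k+1$ colors can be maintained with
$O(k^2)$ recolorings~\cite{BDFPZ}, and Bosek and Zych-Pawlewicz~\cite{BZ} maintain
$k$ colors with $O(k^7\log n)$ amortized recolorings. For general intervals the gap has,
to the best of our knowledge, remained open.

Less is known when intervals may also be deleted. With exactly $k$ colors the amortized
recourse is linear, even for unit intervals~\cite{BZ}. Girish Raguvir, Kashyop, and
Narayanaswamy~\cite{GKN} maintain a Kierstead--Trotter coloring under insertions and
deletions, but their bounds depend on the maximum degree, which can be $n-1$ already for
$k=2$. Polynomial lower bounds for any constant number of colors are known for two
related problems: coloring dynamic forests, by Barba et al.~\cite{Barba}, and
conflict-free coloring of intervals, by De~Berg et al.~\cite{CF}. Neither applies to
interval graphs of bounded depth.

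\subparagraph{Our results.}
We use the language of stability, as in the recent work of De~Berg, Schmidt-Kraepelin, and
\c{S}tef~\cite{BSS}. An algorithm is \emph{$r$-stable} if it recolors at most $r$ intervals
in each update. It has \emph{amortized stability}~$r$ if it makes at most $rm$ recolorings
on any sequence of $m$ updates that starts from the empty set. Here $r$ may depend on
$k$ and on the largest number $n$ of intervals present at any one time.
Table~\ref{tab} summarizes our results.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\toprule
 & $c=k$ & $k<c<3k-2$ & $c\ge 3k-2$\\
\midrule
insertions, amortized & $\Theta(\log n)$ & $O(1)$ & $0$ \cite{KT}\\
insertions, worst case & $n^{\Omega(1)}$ & $n^{\Omega(1)}$ & $0$ \cite{KT}\\
fully dynamic, amortized or worst case & $\Theta(n)$ \cite{BZ} & $n^{\Omega(1)}$ & $O(1)$\\
\bottomrule
\end{tabular}
\caption{The best stability of a deterministic algorithm with $c$ colors, for fixed
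$k\ge2$. The $\Omega(\log n)$ bound is from~\cite{BDFPZ}.}
\label{tab}
\end{table}

In Section~\ref{sec:lazy} we consider insertions. We show that $k$ colors can be
maintained with amortized stability $O(k!\log n)$. This improves the bound
$O(k\cdot k!\cdot\sqrt n)$ for all $k$, and it is optimal for every fixed $k\ge2$. With
$k+1$ colors the amortized stability becomes independent of~$n$. (For large $k$, the bounds
quoted above for $2k$ colors and for unit intervals remain the better ones.)

In Sections~\ref{sec:dynamic} and~\ref{sec:lb} we show that these results are lost as
soon as we allow deletions or ask for worst-case bounds. With $3k-2$ colors there is a
fully dynamic algorithm whose stability depends only on~$k$. With $3k-3$ colors, every
deterministic fully dynamic algorithm has amortized stability
$\Omega(n^{1/(2k-2)}/k^2)$, and a polynomial worst-case bound holds even for insertions
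only. In these settings, subpolynomial recourse does not save a single color over the
online algorithm.

Our approach has parallels with~\cite{BSS}, which studies minimum-weight perfect matching on the
line and does not consider coloring. The key idea there is that a \emph{block} of
consecutive points interacts with the rest of the instance only through a parity. A block
that is prepared for both parities need not be rebuilt when something changes elsewhere.
Conversely, an adversary that controls the parities in a hierarchy of nested blocks can
force changes on every level of the hierarchy. Both sides of this idea have analogues here. In our
upper bounds the counterpart of the parity is a permutation of the colors, and a spare color prepares a
block for all permutations. In our lower bound every node of a tree carries a path of
intervals, and by changing the parity of this path we force three new colors per level.
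Other ideas that we borrow are credited where they are used.

\subparagraph{Notation and terminology.}
Intervals are closed, and $|I|$ denotes the length of~$I$. We assume that the endpoints
of the intervals present are distinct. Ties can be broken by putting left endpoints before
right endpoints, and otherwise by time of arrival, without changing which intervals
intersect. We write $S(t)$ for the set of intervals after $t$ updates, and we assume that
$S(t)$ always has depth at most~$k$. Let $[c]:=\{1,\dots,c\}$. A \emph{$c$-coloring} is a
proper coloring with colors from~$[c]$. A set of intervals \emph{shows} a color if one of
its members currently has that color. Giving a new interval its first color does not count
as a recoloring.

\section{An amortized $O(\log n)$-stable algorithm with $k$ colors}
\label{sec:lazy}

In this section there are only insertions, and we have $c\ge k$ colors. The algorithm,
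which we call \lazy, is the obvious one: after each insertion it switches to a
$c$-coloring that recolors as few intervals as possible, breaking ties arbitrarily. For
fixed $c$, such a coloring can be found in linear time from the sorted endpoints, by
dynamic programming over the colorings of the intervals that cross a sweep line.

We bound the number of recolorings by a quantity that depends only on the input and not on
the current coloring. Bernstein, Holm, and Rotenberg~\cite{BHR} use the same strategy for
online bipartite matching. We first define blocks and their states, then count the
recolorings, and finally show what one additional color gains.

\subsection{The blocks and their states}

\subparagraph{The blocks.}
Fix a sequence of $n$ insertions. Blocks are used only in the analysis, so they may depend
on the final set~$S(n)$. Replacing each endpoint by its rank, we may assume that the
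endpoints are $1,\dots,2n$. Since the depth is at most $k$, we have
\begin{equation}\label{eq:length}
\sum_{I\in S(n)}|I|\le 2kn .
\end{equation}
Let $h:=\lceil\log_2(2n)\rceil$. For $0\le j\le h$, the \emph{blocks of scale~$j$} are the
open segments
\[
\bigl(\,i\,2^j+\tfrac12,\ (i+2)\,2^j+\tfrac12\,\bigr)
\qquad\text{for integers } 0\le i<2n/2^j .
\]
A block of scale $j$ contains at most $2^{j+1}$ endpoints, so at most $2^j$ intervals lie
inside it. Every point lies in at most two blocks of each scale, and every interval of
length at most $2^j$ lies inside some block of scale~$j$. The only block of scale $h$
contains all intervals.

\subparagraph{The states.}
Let $B=(a,b)$ be a block. Let $\lambda_1,\lambda_2,\dots$ be the intervals that
contain~$a$, and let $\rho_1,\rho_2,\dots$ be those that contain~$b$, both in order of
arrival. We call them the \emph{boundary intervals} of~$B$. Each list has at most $k$
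members, and an interval may occur in both. We describe $B$ by the permutations that it
can realize between its two ends, as Garey et al.~\cite{GJMP} did for circular-arc coloring.

\begin{definition}
The \emph{state} $\Sigma_t(B)$ is the set of permutations $\pi$ of $[c]$ for which the
intervals of $S(t)$ that meet $B$ have a $c$-coloring in which each $\lambda_i\in S(t)$ has
color~$i$ and each $\rho_i\in S(t)$ has color~$\pi(i)$.
\end{definition}

A coloring that witnesses $\pi\in\Sigma_t(B)$ restricts to one that witnesses
$\pi\in\Sigma_{t-1}(B)$. This gives the following observation.

\begin{observation}\label{obs:monotone}
We have $\Sigma_t(B)\subseteq\Sigma_{t-1}(B)$ for all $t$. Hence the state of a block
changes at most $c!$ times.
\end{observation}

An insertion that leaves the state of a block unchanged is invisible from the outside.

\begin{lemma}\label{lem:repair}
Suppose that the interval inserted at time $t$ lies inside a block $B$ of scale~$j$, and
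that $\Sigma_t(B)=\Sigma_{t-1}(B)$. Then \lazy\ recolors at most $2^j$ intervals at
time~$t$.
\end{lemma}

\begin{proof}
The block has the same boundary intervals at times $t-1$ and~$t$. Let $\chi$ be the
coloring of $S(t-1)$. The intervals $\lambda_i$ have distinct colors, so there is a
permutation $\gamma$ of $[c]$ with $\gamma(\chi(\lambda_i))=i$ for all $\lambda_i$ present.
Likewise there is a permutation $\pi$ with $\pi(i)=\gamma(\chi(\rho_i))$ for all $\rho_i$
present. Then $\pi\in\Sigma_{t-1}(B)=\Sigma_t(B)$. Let $\psi$ be a coloring that witnesses
$\pi\in\Sigma_t(B)$. The coloring $\gamma^{-1}\circ\psi$ agrees with $\chi$ on the boundary
intervals.

Use $\gamma^{-1}\circ\psi$ on the intervals inside $B$, and use $\chi$ on all others. An
interval inside $B$ intersects only intervals that meet~$B$, so this is a $c$-coloring of
$S(t)$. It recolors at most $2^j$ intervals, and \lazy\ does at least as well.
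\end{proof}

\subsection{Counting the recolorings}

Let $z(B)$ be the number of insertions of an interval inside $B$ that change the state
of~$B$, and let $z_j$ be the sum of $z(B)$ over the blocks of scale~$j$.

\begin{lemma}\label{lem:count}
\lazy\ makes at most $4kn+\sum_{j=0}^{h-1}2^{j+1}z_j$ recolorings in total.
\end{lemma}

\begin{proof}
Consider the insertion of an interval~$I$. Let $j_0\ge0$ be the smallest integer with
$2^{j_0}\ge|I|$, so that $2^{j_0}<2|I|$. For each $j_0\le j\le h$, pick a block $B_j$ of
scale $j$ that contains~$I$. The block $B_h$ has no boundary intervals and $S(t)$ is always
$c$-colorable, so the state of $B_h$ never changes. Let $j\ge j_0$ be the smallest scale
such that the insertion does not change the state of~$B_j$.

By Lemma~\ref{lem:repair} there are at most $2^j$ recolorings. If $j=j_0$, this is less
than~$2|I|$. Otherwise we charge $2^j$ to the change in the state of~$B_{j-1}$, which is
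counted in~$z_{j-1}$. The lemma follows by summing over all insertions and
using~\eqref{eq:length}.
\end{proof}

For $j<h$ there are $\lceil 2n/2^j\rceil\le 4n/2^j$ blocks of scale~$j$. By
Observation~\ref{obs:monotone} we thus have $z_j\le 4n\cdot c!/2^j$, and the total in
Lemma~\ref{lem:count} is at most $4kn+8\,c!\,nh$. Setting $c=k$ gives our first result.

\begin{theorem}\label{thm:optimal}
A $k$-coloring of a set of intervals of depth at most $k$ can be maintained under $n$
insertions with amortized stability $O(k!\log n)$.
\end{theorem}

\subparagraph{\rm\emph{Remark.}}
For completeness we recall why $\Omega(\log n)$ is necessary for $k\ge2$~\cite{BDFPZ}.
Insert $k-2$ very long intervals, so that only two colors are available underneath them,
and put $2^q$ disjoint intervals there. In each of $q$ rounds, join neighboring paths in
pairs. Each join uses one or two new intervals, whichever conflicts with the current
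colors, so one of the two paths must be recolored completely. This forces $q\,2^{q-1}$
recolorings with fewer than $3\cdot2^q+k$ insertions.

\subsection{One additional color}

Now let $c=k+1$. We show that most blocks can then accommodate every proper coloring of
their boundary intervals. Call a block of scale $j$ \emph{flexible} if every interval of
$S(n)$ with an endpoint in the block has length at most $2^j/(k+1)$. The next proof uses
the spare color to permute the other colors gradually. Similar devices are known from
coloring circular arcs; see for example~\cite{VP}.

\begin{lemma}\label{lem:flexible}
If $c=k+1$ and $B$ is flexible, then $z(B)=0$.
\end{lemma}

\begin{proof}
Let $B=(a,b)$ have scale $j$, suppose that an interval inside $B$ is inserted at time~$t$,
and let $\pi\in\Sigma_{t-1}(B)$. Then $\pi$ prescribes a proper coloring of the boundary
intervals. We must extend it to all intervals of $S(t)$ that meet~$B$.

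Suppose that $s$ of these intervals contain both $a$ and~$b$. Set them and their colors
aside, and let $T$ be the set of the remaining ones. Then $T$ has depth at most $k':=k-s$,
and a set $P$ of $k'+1$ colors remains. Fix a proper coloring $\varphi\colon T\to[k']$, and
call $\varphi(J)$ the \emph{track} of~$J$.

Every $J\in T$ has an endpoint in $B$, so $|J|\le\delta:=2^j/(k+1)$. Let $p:=2k+2$, so that
$b=a+p\delta$. The \emph{zone} of $J$ is the number $i\in[p]$ such that the left endpoint
of $J$ lies in $(a+(i-1)\delta,\,a+i\delta]$, or $1$ if $J$ contains~$a$. The zones of two
intersecting intervals differ by at most one, and the intervals of $T$ that contain $b$
have zone~$p$.

The intervals of $T$ that contain $a$ have distinct tracks and distinct prescribed colors
from~$P$. Hence some injection $\alpha_1\colon[k']\to P$ maps their tracks to their
prescribed colors. Define $\alpha_p$ in the same way for~$b$. A \emph{move} changes an
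injection by sending one track to the unused color. We can turn $\alpha_1$ into $\alpha_p$
in at most $2k'$ moves. Indeed, take the tracks one by one; if the target color of a track
is held by another track, move the latter away, and then move the former to its target.
This never disturbs a track that was handled earlier. We thus obtain injections
$\alpha_1,\dots,\alpha_p$ in which consecutive ones are equal or differ by a move.

Give an interval $J\in T$ of zone $i$ the color $\alpha_i(\varphi(J))$. This respects the
prescribed colors. For tracks $x\ne y$ we have $\alpha_i(x)\ne\alpha_i(y)$. We also have
$\alpha_i(x)\ne\alpha_{i+1}(y)$, because $\alpha_{i+1}(y)$ is either $\alpha_i(y)$ or the
color not used by~$\alpha_i$. Intersecting intervals have different tracks, so the coloring
is proper and $\pi\in\Sigma_t(B)$.
\end{proof}

An interval $J$ can prevent a block of scale $j$ from being flexible only if
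$2^j<(k+1)|J|$, and then it does so for at most four blocks of that scale.
Observation~\ref{obs:monotone}, Lemma~\ref{lem:flexible}, and~\eqref{eq:length} therefore
give
\[
\sum_{j}2^{j+1}z_j\ \le\ 8\,c!\sum_{J\in S(n)}\ \sum_{j:\,2^j<(k+1)|J|}2^j
\ \le\ 16\,c!\,(k+1)\sum_{J\in S(n)}|J|\ \le\ 32\,k(k+1)\,c!\,n .
\]
Together with Lemma~\ref{lem:count} this proves the following theorem.

\begin{theorem}\label{thm:spare}
A $(k+1)$-coloring of a set of intervals of depth at most $k$ can be maintained under
insertions with amortized stability $O(k^2\,(k+1)!)$, independent of~$n$.
\end{theorem}

\section{An $O(1)$-stable fully dynamic algorithm with $3k-2$ colors}
\label{sec:dynamic}

From now on we allow deletions. We give two algorithms, both based on the partition into
layers of Kierstead and Trotter~\cite{KT}. The first has a good amortized bound, and the
second has a worst-case bound.

\subparagraph{An amortized bound.}
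Every interval is assigned a \emph{layer} in~$[k]$, subject to two invariants.
\begin{enumerate}[label=\textbf{(L.\arabic*)},leftmargin=*]
\item\label{L1} For each $j$, the intervals of layer at most $j$ have depth at most~$j$.
\item\label{L2} No interval is contained in the union of the other intervals of its layer.
\end{enumerate}
Deletions preserve both invariants. A new interval is put in layer~$k$, which
preserves~\ref{L1}. Then, as long as some interval $I$ violates~\ref{L2}, we move it from
its layer $j$ to layer $j-1$. Here $j\ge2$, since the intervals of layer~$1$ are disjoint.
The move preserves~\ref{L1}, because every point of $I$ lies in an interval that stays in
layer~$j$. Layers only decrease, so the process ends.

By~\ref{L2}, no three intervals of one layer share a point, since one of them would lie in
the union of the other two. Moreover, an interval that meets $I$ and has the same layer
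must contain an endpoint of~$I$. Hence $I$ meets at most two intervals of its own layer. We
reserve one color for layer~$1$ and three colors for every other layer. After an insertion
we uncolor the intervals whose layer changed, and we color them and the new interval
greedily. Each interval is thus recolored at most $k-1$ times during its life.

\subparagraph{A worst-case bound.}
The online algorithm \KT\ of~\cite{KT} handles intervals in an arbitrary order. It puts an
interval $I$ in the first layer $j$ such that every point of $I$ lies in fewer than $j$
earlier intervals of layer at most~$j$. It then gives $I$ the first color reserved for that
layer that no earlier neighbor has. Kierstead and Trotter proved that $k$ layers suffice,
with one color for the first layer and three for each other layer. Note that the layer and
color of $I$ are determined by its earlier neighbors and their layers and colors. We will
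maintain the output of \KT\ for an order in which changes cannot spread far.

The \emph{height} of $I$ is the largest $q$ for which there are intervals
$I=I_1\supsetneq\dots\supsetneq I_q$ in the current set. Heights lie in~$[k]$. Intervals of
equal height are not nested, so each interval meets at most $2k-2$ others of its height. We
maintain \emph{labels} in $[2k-1]$ such that intersecting intervals of equal height have
different labels. An update changes the height only of intervals that contain the updated
interval. Let $D$ consist of these intervals and the updated one, so that $|D|\le k$. We
choose new labels greedily for the members of $D$ that are present. The \emph{rank} of an
interval is the pair (height, label), and our coloring is the output of \KT\ when the
intervals are handled in lexicographic order of rank. Intervals of equal rank are disjoint,
so ties do not matter.

Suppose that an update changes the layer or color of an interval $I\notin D$. Then $I$ has
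a neighbor $J$ that precedes it in the old or the new order, such that $J\in D$ or the
layer or color of $J$ changed. Repeating this argument, we find a path from $D$ to $I$ along
which the ranks outside $D$ increase strictly. There are fewer than $2k^2$ ranks, so the
path has at most $2k^2$ steps. If $J$ precedes its neighbor $J'$ in either order, then $J'$
is not contained in~$J$, so it contains an endpoint of~$J$. Hence each step can be chosen
in at most $2k$ ways, and $2^{O(k^2\log k)}$ intervals are recolored. We obtain the
following result.

\begin{theorem}\label{thm:dynamic}
A $(3k-2)$-coloring of a set of intervals of depth at most $k$ can be maintained under
insertions and deletions with amortized stability $k-1$. It can also be maintained by a
$2^{O(k^2\log k)}$-stable algorithm.
\end{theorem}

\section{A lower bound on the stability}
\label{sec:lb}

We now show that the number of colors in Theorem~\ref{thm:dynamic} cannot be reduced. A
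\emph{chain} is a left-to-right sequence of intervals in which consecutive intervals
intersect and all other pairs are disjoint. If a chain shows only two colors, then two of
its members have the same color exactly when their distance in the chain is even.

To see the idea, take $k=2$ and three colors. Insert many disjoint short intervals. A third
of them get the same color, say red. Now insert a long chain in which every member covers
many red intervals. Unless the algorithm recolors all red intervals under some member, the
chain must alternate between the two other colors. If we then replace two members in the
middle by their union, the parity between the two halves changes, and one half must be
recolored.

With more colors, the algorithm can avoid this by using a third color on the chain. But
then one unit of depth has cost it three colors, and we can repeat the construction on top.
Gaining three colors per unit of depth above many subinstances that show the same colors is
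the scheme of Kierstead and Trotter~\cite{KT}. Their gadget has constant size, so a few
recolorings undo it. We make it robust with a parity argument similar to that of~\cite{BSS} and by letting
every interval cover many subinstances, as in~\cite{CF}. We must also cope with an algorithm
that saves up recolorings and spends them on any level at any time.

\begin{theorem}\label{thm:lb}
Let $k\ge2$, $n\ge2(10k)^{2k-2}$, and $m\ge4n$. Let \alg\ be a deterministic algorithm that
maintains a $(3k-3)$-coloring. There is a sequence of $m$ insertions and deletions, with
depth at most $k$ and at most $n$ intervals at any time, on which \alg\ makes at least
\[
m\cdot\frac{(n/2)^{1/(2k-2)}}{360\,k^2}
\]
recolorings.
\end{theorem}

\subparagraph{The construction.}
Let $x:=(n/2)^{1/(2k-2)}$, $L:=\lfloor x/(5k)\rfloor$, and $b:=18k^2L^2$. Since $x\ge10k$,
we have $L\ge2$ and $L-1\ge x/(15k)$. Moreover $b\le x^2$, so $b^{k-1}\le n/2$.

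Take a complete $b$-ary tree with $k$ levels, where the leaves have level~$1$ and the root
has level~$k$. Assign a closed segment $Z_v$ to every node~$v$, such that the segments of the
children of $v$ are pairwise disjoint and lie in the interior of~$Z_v$. Each leaf $v$
\emph{owns} the interval~$Z_v$. These intervals are inserted first and are never deleted.
Each internal node $v$ owns a chain of at most $4L$ intervals inside~$Z_v$, which is
initially empty. Consecutive members of this chain will overlap only outside the segments of
the children of~$v$. Let $S_v$ be the set of intervals currently owned by $v$ and its
descendants.

If $v$ has level $j$, then $S_v$ has depth at most~$j$. Indeed, for $j\ge2$ the chain of $v$
adds at most one to the depth inside the segment of a child, and elsewhere the depth is at
most~$2$. The number $N$ of internal nodes satisfies $N\le b^{k-1}/(b-1)$, so
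\begin{equation}\label{eq:nodes}
4LN\le b^{k-1}\le n/2 .
\end{equation}
Hence at most $n$ intervals are present at any time.

\subparagraph{The adversary.}
A node $v$ of level $j$ is \emph{rich} if $S_v$ shows at least $3j-2$ colors. Leaves are
always rich, and the root is never rich. In each \emph{step}, the adversary picks a node $v$
that is not rich and whose level $j$ is as small as possible. Thus $j\ge2$ and all proper
descendants of $v$ are rich.

The steps at $v$ are divided into \emph{epochs}. During an epoch, each member of the chain
of $v$ has a \emph{group} of $L$ children whose segments it contains. A child $u$ is
\emph{touched} if an interval of $S_u$ has been recolored since the epoch began. To
\emph{merge} two consecutive members of the chain, we delete them and then insert their
union. The adversary applies the first of the following rules that fits.
\begin{enumerate}[label=\textbf{(A.\arabic*)},leftmargin=*]
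\item\label{A1} \emph{The chain of $v$ has at most $2L+1$ members.} A new epoch of $v$ begins
now, and the previous one, if any, is \emph{complete}. Choose a set $C$ of $3j-5$ colors and
$4L^2$ children $u$ such that each $S_u$ shows all colors of~$C$. Divide these children, from
left to right, into $4L$ groups of size~$L$. Delete the old chain, and insert a chain with
one member for each group.
\item\label{A2} \emph{All children in the group of some member are touched.} Merge this
member with a neighbor. The union inherits the group of the neighbor, and the other group is
discarded.
\item\label{A3} \emph{Otherwise.} Merge the members in positions $L+1$ and $L+2$. The union
inherits one of their groups.
\end{enumerate}
The choice in~\ref{A1} is possible. The set $S_v$ shows at most $3j-3$ colors, and for every
child $u$ the set $S_u$ shows at least $3j-5$ of them. So there are at most
$\binom{3j-3}{2}\le 9k^2/2$ candidates for~$C$, and one of them works for at least
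$b/(9k^2/2)=4L^2$ children. Since the root is never rich, the adversary can always make
another step. We stop it after $m$ updates.

\begin{lemma}\label{lem:two}
At the start of a step of type \ref{A3} at $v$, the chain of $v$ shows only two colors.
\end{lemma}

\begin{proof}
Let $u$ be an untouched child in some group. When the epoch began, all nodes in the subtree
of $u$ were rich. The adversary changes $S_u$ only in a step at a node of this subtree that
is not rich, and \alg\ has not recolored anything in~$S_u$. By induction on time, neither
$S_u$ nor its coloring has changed. So $S_u$ still shows all colors of~$C$.

Since \ref{A2} does not apply, every member of the chain contains the segment of such a
child. Hence the chain uses no color of~$C$, while $S_v$ shows all of~$C$. As $v$ is not
rich, at most $(3j-3)-(3j-5)=2$ colors are left for the chain.
\end{proof}

\begin{lemma}\label{lem:parity}
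Suppose that two consecutive steps at $v$ both have type \ref{A3}. Between the starts of
these steps, \alg\ recolors at least $L$ members of the chain of~$v$.
\end{lemma}

\begin{proof}
Let $J_1,\dots,J_q$ be the chain at the start of the first step, where $q\ge2L+2$. For
$i\in[L]$, the distance between $J_i$ and $J_{L+2+i}$ is $L+2$ at that moment, and it is
$L+1$ at the start of the second step. By Lemma~\ref{lem:two}, the two intervals have equal
colors at exactly one of these moments. So one of them was recolored, and these $L$ pairs
are disjoint.
\end{proof}

\begin{lemma}\label{lem:epoch}
The steps at $v$ in one epoch make at most $12L$ updates. During a complete epoch of~$v$,
\alg\ makes at least $L(L-1)$ recolorings in~$S_v$.
\end{lemma}

\begin{proof}
An epoch starts with at most $2L+1$ deletions and $4L$ insertions. These are followed by at
most $2L-1$ merges of three updates each. This proves the first claim.

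Suppose that a complete epoch has $y$ steps of type \ref{A2} and $y'$ steps of
type~\ref{A3}, so that $y+y'=2L-1$. Each step of type \ref{A2} discards its own group of $L$
touched children. This accounts for $yL$ recolorings of intervals owned by proper descendants
of~$v$. Among the steps at $v$, those of type \ref{A3} form at most $y+1$ runs. By
Lemma~\ref{lem:parity} there are at least $(y'-y-1)L$ recolorings in the chain of~$v$. The
total is at least
\[
yL+\max(0,\,y'-y-1)\,L\ =\ \max(y,\,y'-1)\,L\ \ge\ \frac{y+y'-1}{2}\,L\ =\ L(L-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $E$ be the number of complete epochs, summed over all nodes. Each internal node has at
most one further epoch. By Lemma~\ref{lem:epoch} and~\eqref{eq:nodes},
\[
m\ \le\ b^{k-1}+12L(E+N)\ \le\ 2n+12LE .
\]
Since $m\ge4n$, we get $E\ge m/(24L)$. An interval belongs to $S_v$ for at most $k-1$
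internal nodes~$v$, and the epochs of one node are disjoint in time. So the number of
recolorings is at least
\[
\frac{E\cdot L(L-1)}{k-1}\ \ge\ \frac{m\,(L-1)}{24\,k}\ \ge\ \frac{m\,x}{360\,k^2}.\qedhere
\]
\end{proof}

\subparagraph{Insertions only.}
By Theorem~\ref{thm:optimal}, deletions are essential in Theorem~\ref{thm:lb}. They are not
needed for a worst-case bound. In particular, Theorem~\ref{thm:optimal} has no worst-case
counterpart for $k\ge2$, and neither does Theorem~\ref{thm:spare}.

\begin{theorem}\label{thm:worst}
Let $k\ge2$ and $r\ge1$ be integers. No deterministic algorithm that maintains a
$(3k-3)$-coloring is $r$-stable on all sequences of at most $2\,(11\cdot2^kr)^{3k-3}$
insertions of depth at most~$k$. Hence, for fixed $k$, every such algorithm has stability
$\Omega(n^{1/(3k-3)})$.
\end{theorem}

\begin{proof}
Suppose that \alg\ is such an $r$-stable algorithm. Let $L:=16r$ and $W:=4r(2L+2)$. Define
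$M_k:=1$ and $M_j:=2^{3k-2}(2L+2)\,W M_{j+1}$ for $j<k$. We proceed in $k$ stages. After
stage $j$ the depth will be at most~$j$, and at least $M_j$ connected components of the
intersection graph will each show at least $3j-2$ colors. For $j=k$ this is a contradiction.
In stage~$1$ we insert $M_1$ disjoint intervals.

For stage $j+1$, let $G:=2M_{j+1}$. There are only $2^{3k-3}$ sets of colors, so
$(2L+2)WG$ of the $M_j$ components show the same set~$C$, with $|C|\ge3j-2$. Divide them,
from left to right, into $G$ batches, each consisting of $2L+2$ groups of $W$ components. We
build one chain over each batch. The chains are pairwise disjoint, and their endpoints and
overlaps avoid all old intervals. The depth thus stays at most $j+1$, and each chain forms
a component together with the intervals underneath it.

We first insert, for every batch, a chain $A_1,\dots,A_L$ over the first $L$ groups and a
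chain $B_1,\dots,B_L$ over the last $L$ groups, with one member covering each group. Let
$\chi$ be the coloring after this has been done for all batches. We then join $A_L$ to $B_1$
in every batch, either by one interval that covers both middle groups or by two intervals
that cover one each. The distance between $A_i$ and $B_i$ becomes $L+1$ or $L+2$,
respectively. For exactly one of these options, an alternating coloring disagrees with $\chi$
on whether $A_i$ and $B_i$ have equal colors. We choose an option for which this happens for
at least $L/2$ indices~$i$.

Consider the coloring at the end of the stage. The joins caused at most $2rG$ recolorings,
and a chain that now shows only two colors received at least $L/2$ of them. So there are at
most $4rG/L=G/4$ such chains. The whole stage caused at most $(2L+2)rG$ recolorings. So at
most $(2L+2)rG/W=G/4$ batches have a group in which every component had an interval
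recolored. In each remaining batch, the chain shows at least three colors, and each of its
members covers an old component that still shows~$C$. This gives at least $G/2=M_{j+1}$
components with at least $|C|+3\ge3(j+1)-2$ colors, as required.

Stage $j+1$ inserts at most $(2L+2)G\le M_j/8$ intervals, and $M_{j+1}\le M_j/2$. So there
are at most $2M_1$ insertions in total. Finally,
$M_j/M_{j+1}=2^{3k}r(2L+2)^2\le 34^2\cdot2^{3k}r^3\le(11\cdot2^kr)^3$, and therefore
$M_1\le(11\cdot2^kr)^{3k-3}$.
\end{proof}

\section{Concluding remarks}

For every fixed $k$, we determined how many colors a deterministic algorithm with
subpolynomial stability needs on interval graphs. The answer is $k$ for insertions with
amortized bounds, where the optimal stability is $\Theta(\log n)$, and it is $3k-2$ in the
other three settings. We leave three questions open. The first is whether the factor $k!$ in
Theorem~\ref{thm:optimal} can be replaced by a polynomial, as it can for unit
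intervals~\cite{BZ}. The second is the exact exponent of $n$ in the fully dynamic setting
when $k<c<3k-2$. The third is whether randomization helps against an oblivious adversary,
since both of our lower-bound constructions look at the colors that the algorithm chooses.

\end{document}
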